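# How Many Heterogeneous Sites Can Collaborate? Minimax Inference with Site-Specific Sparse Nuisance Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract:** Data holders who study a common effect seldom share the rest of their regression model. We determine how accurately that effect can be learned from $m$ sites with $n$ observations each, when every site has its own $s$-sparse nuisance vector in dimension $p$. We assume no minimal signal strength and no sparsity of the precision matrix. If the sites form $G$ groups with one Gaussian covariate law per group, and $p$ is large, the minimax error is of order $(mn)^{-1/2}\{1+s\log p\,\sqrt{G/n}\}$. The familiar limit on the number of sites is therefore a limit on the number of distinct covariate laws. When the law is shared and $s\log p=o(\sqrt n)$, our test attains the pooled efficiency benchmark for any number of sites. We also find the exact price of sharing the law only approximately. When the laws are unrelated, bias correction of any order fails: for $p\ge n^{1+\zeta}$ and $s$ at least logarithmic, every polynomial number of sites leaves an error of at least $s/n^{1+o(1)}$. For still more sites, we obtain the exact exponent at which the error decays.

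**Keywords:** Collaborative inference, Heterogeneity, High-dimensional testing, Incidental parameters, Minimax rate

## 1 Introduction

Hospitals, laboratories and personal devices often collect data on the same question without being able to pool their records. Their number can far exceed the sample size of any one of them. A basic question is how many such sites can take part in an analysis before bias cancels the gain in precision (see Maleki et al., 2026).

For sparse regression, averaging local debiased estimators gives valid inference when $m(s\log p)^2=o(n)$ (Lee et al., 2017; Battey et al., 2018). Iterative methods relax this condition when all sites follow the same model (Jordan et al., 2019; Fan et al., 2023). Gu et al. (2025) obtain a collaborative score test with oracle power in that setting, under a beta-min condition on the nuisance parameter. They leave heterogeneous sites as an open direction. Duan et al. (2022) allow site-specific nuisance parameters of low dimension and ask for a high-dimensional theory. Liu et al. (2021), Cai et al. (2022) and Huang et al. (2025) borrow strength across sparse regressions whose supports or coefficients are related. To our knowledge, it has been open whether the number of sites must be limited when the nuisance vectors are unrelated.

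This is a high-dimensional form of the incidental parameter problem of Neyman and Scott (1948). For nuisance parameters of fixed dimension, successive bias corrections allow $m$ to grow as higher and higher powers of $n$ (Hahn and Newey, 2004; Dhaene and Jochmans, 2015; Bonhomme et al., 2024). One might expect the same in sparse models. We show that the answer depends on the covariates.

Write $N=mn$ and $k=s\log p$. Let $L=N/G$ be the number of observations in a group of sites, and let $\eta$ bound the Frobenius distance between covariance matrices within a group. We make four contributions.

1. We construct an estimator with error of order
$$
R=\frac1{\sqrt N}+\frac{k}{\sqrt{nL}}+\min\Big\{\eta\sqrt{\frac kn},\ \frac kn\Big\}. \tag{1}
$$
With a shared covariate law, its test is valid for any $m$ under the single-site condition $k=o(\sqrt n)$.
2. We prove that (1) is the minimax rate, up to constants, when $p$ is large.
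3. We prove that the second term persists, up to a subpolynomial factor, as soon as $p\ge L^{1+\zeta}$. This holds even if $m$ is an arbitrarily large power of $p$. The term vanishes when $p\le L/4$ and $\eta=0$.
4. For superpolynomially many sites, we identify the error as $\rho^{(1+o(1))\log N/\log(p/L)}$, where $\rho$ is an explicit function of the condition number.

Several ingredients come from earlier work. Our weights modify those of Zhang and Zhang (2014) and Javanmard and Montanari (2014). For $G=m$, the upper bound (1) is the known bound for averaging. If the precision matrix is known or sparse, pooling the debiasing direction is a familiar idea (Lee et al., 2017; Chernozhukov et al., 2018). Our addition is a swap argument, related to those of Chatterjee (2007) and Barber et al. (2023), which needs no estimate of that direction.

The second result extends the single-site construction of Cai and Guo (2017). The third needs a different prior, a hidden chain of correlations. Its analysis uses contraction in the manner of Dobrushin (1970), the decay of inverses of band matrices (Demko et al., 1984), and moment matching (Lepski et al., 1999; Cai and Low, 2011; Carpentier and Verzelen, 2021). The upper bound in the fourth approximates an inverse covariance by a polynomial, as in Robins et al. (2008) and Kong and Valiant (2018).

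Section 2 develops the procedure, Section 3 states the theory, and Section 4 lists what remains open. The Supplementary Material contains all proofs.

**Notation.** We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $e_1$ for the first coordinate vector. TV, KL and $W_2$ denote total variation, Kullback–Leibler divergence and quadratic Wasserstein distance. The positive constants $c$ and $C$ may change from line to line. They depend only on the bound $M$ of Assumption 1, and on $\zeta$ where it appears.

## 2 Collaborative balanced test

### 2.1 Preliminary

Observation $i$ belongs to site $j(i)$, and each site holds $n$ observations. The observations are independent, with
$$
y_i=\theta x_i+z_i^{\mathrm T}\gamma_{j(i)}+\sigma\varepsilon_i,\qquad X_i=(x_i,z_i^{\mathrm T})^{\mathrm T}\sim N(0,\Sigma_{j(i)}).
$$
Here $X_i\in\mathbb R^p$, and $\varepsilon_i\sim N(0,1)$ is independent of $X_i$. Put $\beta_j=(\theta,\gamma_j^{\mathrm T})^{\mathrm T}$. We wish to estimate $\theta$ and to test $H_0:\theta=t$.

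The sites form $G$ known groups of $g=m/G$ sites each, so $L=gn$. Covariate laws are similar within a group. The case $G=m$ assumes no similarity. The nuisance vectors are unrelated even within a group.

### 2.2 Decomposition of a pooled debiased estimator

Split every site's sample in half. A *block* $I$ consists of the first halves of all sites in one group, or of their second halves. There are $2G$ blocks, each of size $\ell=L/2$.

For a given block, let $\tilde\beta_j$ be a pilot estimate computed from the other half of site $j$, with first entry $\tilde\theta_j$. Put $\delta_j=\beta_j-\tilde\beta_j$, and let $\bar\delta$ be the group average of these errors. Given weights $w_i$, define
$$
\hat\theta_I=\frac1g\sum_j\tilde\theta_j+\frac1\ell\sum_{i\in I}w_i\,(y_i-X_i^{\mathrm T}\tilde\beta_{j(i)}). \tag{2}
$$
Substituting the model gives
$$
\hat\theta_I-\theta=\frac\sigma\ell\sum_{i\in I}w_i\varepsilon_i
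+\underbrace{\Big(\frac1\ell\sum_{i\in I}w_iX_i-e_1\Big)^{\mathrm T}\bar\delta}_{B_I}
+\underbrace{\frac1\ell\sum_{i\in I}w_iX_i^{\mathrm T}(\delta_{j(i)}-\bar\delta)}_{S_I}. \tag{3}
$$

The term $B_I$ requires balance only in the pooled block, where it can be achieved to accuracy $\sqrt{\log p/L}$. Making $S_I$ small for every design would require balance at each site, to the much coarser accuracy $\sqrt{\log p/n}$.

We instead choose weights that ignore the site labels. Under a shared covariate law, the pairs $(w_i,X_i)$ are then exchangeable. Hence $S_I$ has mean zero, however strongly the weights are fitted to the covariates.

### 2.3 Construction of the test

**Algorithm 1.**

1. Each site fits the Lasso on each half, with penalty $C\sqrt{\log p/n}$. It keeps the $s+1$ largest entries in absolute value and projects onto the Euclidean ball of radius $M$. These are the pilots.
2. For each block, with $\lambda=C\sqrt{\log p/L}$, minimize $\sum_{i\in I}(u^{\mathrm T}X_i)^2$ over $u\in\mathbb R^p$ subject to
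$$
\Big\|\frac1\ell\sum_{i\in I}(u^{\mathrm T}X_i)X_i-e_1\Big\|_\infty\le\lambda,\qquad \frac1\ell\sum_{i\in I}(u^{\mathrm T}X_i)^4\le 4M^6. \tag{4}
$$
Set $w_i=\hat u^{\mathrm T}X_i$ for a minimizer $\hat u$. If (4) is infeasible, set $w_i=0$.
3. Let $\hat\theta$ be the average of (2) over the blocks. Let $\hat\sigma^2$ be the mean square of all residuals in (2), and put $\hat V=\hat\sigma^2N^{-2}\sum_iw_i^2$.
4. Reject $H_0$ at level $\alpha$ if $(\hat\theta-t)^2/\hat V$ exceeds the upper $\alpha$ quantile of $\chi^2(1)$.

When $p\le L/4$, the *exact variant* replaces Step 2 by $\hat u=(\ell^{-1}\sum_{i\in I}X_iX_i^{\mathrm T})^{-1}e_1$.

In both versions the weight vector is unique, so permuting the observations of a block permutes the weights. Step 2 is a convex program in the covariates alone, and all its functions are sums of site-level terms. The responses affect only a few scalars sent by each site.

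## 3 Statistical analysis

### 3.1 General assumptions

**Assumption 1** (Model class). For a fixed $M>1$, the eigenvalues of every $\Sigma_j$ lie in $[1/M,M]$, and so does $\sigma$. Every site has $\|\gamma_j\|_0\le s$ and $\|\beta_j\|\le M$. Two sites in the same group satisfy $\|\Sigma_j-\Sigma_{j'}\|_F\le\eta$. We call this class $\mathcal P$.

**Assumption 2** (Local sample size). The integer $n$ is even, $p\ge n$, $s\ge1$, and $k=s\log p\le c_0n$ for a sufficiently small constant $c_0$.

Both assumptions hold throughout. Neither restricts $m$.

### 3.2 Technical quantities

The minimax error is
$$
r^*=\inf\Big\{r:\ \inf_{\check\theta}\sup_{\mathcal P}\mathbb P(|\check\theta-\theta|>r)\le1/4\Big\},
$$
where $\check\theta$ may use all the raw data. Our lower bounds therefore apply to every collaborative protocol. They come from pairs of indistinguishable hypotheses, so they also limit tests and confidence intervals.

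Let $\rho=(M-1)/(M+1)$. Let $\bar\Sigma$ be the average covariance matrix of a group, and let $\bar\Omega$ be the average of $(\bar\Sigma^{-1})_{11}$ over the groups.

### 3.3 Theoretical results

We begin with the performance of the procedure.

**Theorem 1.** *Write $\hat\theta-\theta=\sigma N^{-1}\sum_iw_i\varepsilon_i+\Delta$. The following hold uniformly over $\mathcal P$.*

*(a) If $L\le p^2$, Algorithm 1 satisfies $\mathbb E\Delta^2\le C\{k^2/(nL)+\eta^2k/n\}$.*

*(b) If $p\le L/4$ and $\eta=0$, the exact variant satisfies $\mathbb E\Delta^2\le Ck/(nN)$.*

*In both cases $\mathbb E(\hat\theta-\theta)^2\le C/N+2\mathbb E\Delta^2$.*

**Corollary 1.** *Let $n\to\infty$, with $m$ arbitrary. Suppose that $Gk^2/n+m\eta^2k\to0$ in case (a), or that $k/n\to0$ in case (b). Then $(\hat\theta-\theta)/\hat V^{1/2}$ converges in law to $N(0,1)$, uniformly over $\mathcal P$. Moreover,*
$$
N\hat V\le\sigma^2\bar\Omega+o_P(1)
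$$
*in case (a), and in case (b) when $p=o(L)$.*

**Remark 1.** For $G=1$ and $\eta=0$, the variance bound is $\sigma^2(\Sigma^{-1})_{11}/N$. This is the usual efficiency benchmark for pooled data with a single nuisance vector (van de Geer et al., 2014). We attain it with $m$ unrelated nuisance vectors and no limit on $m$.

The next result shows that each term of (1) is necessary.

**Theorem 2.** *If $mgs^2\le p^{1-\zeta}$ for a fixed $\zeta>0$, then $cR\le r^*\le CR$.*

**Remark 2.** In this regime and for $\eta=0$, the rate $N^{-1/2}$ is attainable if and only if $Gk^2=O(n)$. With $G=m$, the restriction of divide-and-conquer methods becomes necessary. Covariate shift of size $\eta\asymp\sqrt{k/n}$ is already as harmful as arbitrary shift.

Theorem 2 does not cover sites that outnumber the covariates. There, higher-order corrections look most promising, because their large variance can be averaged away. The next theorem shows how little they can gain.

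**Theorem 3.** *If $s\ge C\log N$ and $p\ge CL\log^2N$, then*
$$
r^*\ge\frac{c\,s}{\sqrt{nL}}\exp\Big\{-C\sqrt{\log N}-\frac{C\log N}{\log(p/L)}\Big\}.
$$

**Corollary 2.** *Let $\eta=0$, $s\ge C\log N$ and $n\to\infty$, with $m$ and $p$ bounded by fixed powers of $n$. If $p\le L/4$, then $r^*\asymp N^{-1/2}$. If $p\ge L^{1+\zeta}$, then*
$$
r^*=n^{o(1)}\Big(\frac1{\sqrt N}+\frac s{\sqrt{nL}}\Big).
$$

Once the number of sites is superpolynomial, the error falls again. We can identify its exponent, including the constant.

**Theorem 4.** *Let $\eta=0$, $s\ge C\log N$ and $p>L$. Suppose that, as $n\to\infty$, $\log\log N=o\{\log(p/L)\}$ and $\log p\cdot\log(p/L)=o(\log N)$. Then*
$$
\log\frac1{r^*}=\{1+o(1)\}\,\log\frac{M+1}{M-1}\cdot\frac{\log N}{\log(p/L)}.
$$

**Remark 3.** To leading order, reducing the error by the constant factor $\rho$ requires $p/L$ times as many sites. The estimator that attains this exponent makes no use of sparsity. The conditions hold, for instance, when $G=m=\exp(\log^3n)$, $p=n^2$ and $s=\log^4n$.

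### 3.4 Example

Take $s=n^{1/4}$, $m=n^{10}$ and $\eta=0$, so that $N^{-1/2}=n^{-5.5}$. The results above give the following errors, up to factors $n^{o(1)}$.

| Covariate laws $G$ | Dimension $p$ | Minimax error |
|---|---|---|
| $1$ | any fixed power of $n$, at least $n$ | $n^{-5.5}$ |
| $n^2$ | $n^8$ | $n^{-5.5}$ |
| $n^2$ | $n^{10}$ | $n^{-4.75}$ |
| $m$ | $n^{1.01}$ | $n^{-0.75}$ |

In the first row every site contributes fully. In the last row, $n^{1/2}$ sites already give the exponent that all $n^{10}$ give.

## 4 Discussion

With site-specific sparse nuisance parameters, the value of further sites is governed by how many of them share a covariate law. Some questions remain open.

The minimax rate is not determined when $p$ exceeds $L/4$ by only a small factor. Outside the regime of Theorem 2, our bounds for $p>L/4$ agree only on the logarithmic scales of Corollary 2 and Theorem 4. We have treated a scalar target in a Gaussian linear model, with equal site sizes and known groups. Nonlinear losses add second-order bias that the swap argument does not address. We have also not bounded the number of communication rounds needed to solve (4).

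# Supplementary Material

We use the following Gaussian bounds (Davidson and Szarek, 2001). Let $\Xi$ be an $a\times b$ standard Gaussian matrix with $a\le b$. Its largest singular value exceeds $\sqrt b+\sqrt a+t$ with probability at most $e^{-t^2/2}$. The same bound holds for its smallest singular value falling below $\sqrt b-\sqrt a-t$. A standard Gaussian vector in $\mathbb R^a$ has norm above $2\sqrt a$ with probability at most $e^{-a/2}$.

Assumption 2 implies that $n$ exceeds any prescribed constant if $c_0$ is small enough.

## A Proofs of Theorem 1 and Corollary 1

Under Assumptions 1 and 2, the local Lasso has Euclidean error at most $C\sqrt{k/n}$ with probability at least $1-Cp^{-2}$ (Raskutti et al., 2010; Negahban et al., 2012). Thresholding at most doubles this error, and projection does not increase it. Since $\|\delta_j\|\le2M$ always and $p\ge n$,
$$
\|\delta_j\|_0\le2s+2,\qquad \mathbb E\|\delta_j\|^4\le C(k/n)^2. \tag{5}
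$$

Fix a block. For $i,i'\in I$ define
$$
F_{ii'}=(w_iX_i-w_{i'}X_{i'})^{\mathrm T}\delta_{j(i)},\qquad \mathcal A=\ell^{-2}\sum_{i,i'}F_{ii'}^2 .
$$
Then $S_I=\ell^{-2}\sum_{i,i'}F_{ii'}$.

**Lemma A.1.** *We have $|\mathbb ES_I|\le C\eta(\mathbb E\mathcal A)^{1/2}$ and*
$$
\mathbb ES_I^2\le4\,\mathbb E\mathcal A/\ell+C\eta^2(\mathbb E\mathcal A^2)^{1/2}.
$$
*The terms containing $\eta$ are absent when $\eta=0$.*

*Proof.* The pilots are independent of the block's covariates. For $i\ne i'$, let $P$ be the density of $(X_i,X_{i'})$, and let $P'$ be the same density with its arguments exchanged. Let $\Lambda_{ii'}$ be $(P-P')/(P+P')$ evaluated at $(X_i,X_{i'})$.

Suppose an integrable statistic $F$ changes sign when $X_i$ and $X_{i'}$ are exchanged. Symmetrizing the integral gives $\mathbb EF=\mathbb E(F\Lambda_{ii'})$. Also,
$$
\mathbb E\Lambda_{ii'}^2=\frac12\int\frac{(P-P')^2}{P+P'}\le\int(\sqrt P-\sqrt{P'})^2\le\mathrm{KL}(P\|P')\le C\eta^2,
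$$
where the last step uses the Gaussian divergence formula and the eigenvalue bounds.

The statistic $F_{ii'}$ changes sign under the exchange of $X_i$ and $X_{i'}$. The first claim follows from the Cauchy–Schwarz and Jensen inequalities.

The statistic $F_{ii'}$ is unchanged when two other covariate vectors are exchanged. For four distinct indices we can therefore symmetrize twice:
$$
|\mathbb EF_{ii'}F_{ll'}|=|\mathbb EF_{ii'}F_{ll'}\Lambda_{ii'}\Lambda_{ll'}|\le C\eta^2(\mathbb EF_{ii'}^2F_{ll'}^2)^{1/2}.
$$
Here we used the independence of $\Lambda_{ii'}$ and $\Lambda_{ll'}$. By Jensen's inequality, these terms contribute at most $C\eta^2(\mathbb E\mathcal A^2)^{1/2}$ to $\mathbb ES_I^2$.

Finally, $F_{ii}=0$, and each pair $(i,i')$ shares an index with at most $4\ell$ pairs. Since $2|ab|\le a^2+b^2$, the remaining terms contribute at most $4\,\mathbb E\mathcal A/\ell$. ∎

**Proof of Theorem 1.** Put $Y_i=(X_i^{\mathrm T}\delta_{j(i)})^2+g^{-1}\sum_j(X_i^{\mathrm T}\delta_j)^2$. Then $\mathbb EY_i^2\le C(k/n)^2$ by (5), and
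$$
\mathcal A\le\frac2\ell\sum_iw_i^2Y_i\le2\Big(\frac1\ell\sum_iw_i^4\Big)^{1/2}\Big(\frac1\ell\sum_iY_i^2\Big)^{1/2}. \tag{6}
$$

*Case (a).* Let $u^*=\bar\Sigma^{-1}e_1$. Each $u^{*\mathrm T}X_i$ has variance at most $M^3$.

By Bernstein's inequality and a union bound, $u^*$ violates the first constraint in (4) with probability at most $p^{-4}\le L^{-2}$. The average in the second constraint has mean at most $3M^6$ and fourth central moment at most $CL^{-2}$. Thus $u^*$ is infeasible with probability at most $CL^{-2}$.

If (4) is feasible, then $|B_I|\le\lambda\|\bar\delta\|_1$. Otherwise $|B_I|\le2M$. By (5),
$$
\mathbb EB_I^2\le C\lambda^2sk/n+CL^{-2}\le Ck^2/(nL).
$$
The weights always satisfy the second constraint in (4), so (6) gives $\mathbb E\mathcal A^2\le C(k/n)^2$.

*Case (b).* Here $B_I=0$. The weight vector is $\ell\tilde x/\|\tilde x\|^2$, where $\tilde x$ is the least squares residual of the $x_i$ on the $z_i$ in the block.

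Given the $z_i$, the vector $(\Sigma^{-1})_{11}^{1/2}\tilde x$ is a standard Gaussian vector projected onto a subspace of dimension $\ell-p+1\ge\ell/2$. Its entries have bounded eighth moments, and $\mathbb E\|\tilde x\|^{-16}\le C\ell^{-8}$. Cauchy–Schwarz gives $\mathbb Ew_i^4\le C$. By (6), $\mathbb E\mathcal A\le Ck/n$.

*Averaging.* The $G$ blocks formed from first halves give independent terms $S_I$, and so do those formed from second halves. By Lemma A.1, each of the two averages has second moment at most
$$
\max_I(\mathbb ES_I)^2+G^{-1}\max_I\mathbb ES_I^2\le C(k/n)(\eta^2+1/N).
$$
With the bounds on $B_I$, this proves (a) and (b).

The weights depend only on the covariates. Given all covariates, the leading term is exactly $N(0,\sigma^2N^{-2}\sum_iw_i^2)$. Since $\mathbb E\sum_iw_i^2\le CN$, the last assertion follows. ∎

**Proof of Corollary 1.** Theorem 1 gives $\Delta=o_P(N^{-1/2})$, and (5) gives $\hat\sigma-\sigma=o_P(1)$.

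In each block, with probability tending to one, $\ell^{-1}\sum w_ix_i\ge1/2$ and $\ell^{-1}\sum x_i^2\le2M$. On that event $\ell^{-1}\sum w_i^2\ge1/(8M)$. By Markov's inequality, this holds for at least half the blocks with probability tending to one. Thus $N^{-1}\sum w_i^2$ stays away from zero, and the conditional Gaussian law of the leading term gives the limit.

In case (a), $\ell^{-1}\sum w_i^2$ is at most $\ell^{-1}\sum(u^{*\mathrm T}X_i)^2$ when $u^*$ is feasible, and at most $2M^3$ always. The first bound differs from $(\bar\Sigma^{-1})_{11}$ by $o(1)$ in $L^1$. In case (b), $\ell^{-1}\sum w_i^2$ has the law of $(\Sigma^{-1})_{11}\,\ell/\chi^2(\ell-p+1)$, which has the same property if $p=o(L)$. Averaging over blocks proves the variance bound. All estimates are uniform over $\mathcal P$. ∎

## B Proof of Theorem 2

We use Le Cam's method in the following form. Suppose that two priors each give mass at least $0.99$ to $\mathcal P$, and fix $\theta$ at $\theta_0$ and $\theta_1$ respectively. If the resulting data laws are within $1/4$ in total variation, then
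$$
r^*\ge|\theta_1-\theta_0|/2. \tag{7}
$$
Otherwise an estimator would yield a test whose two error probabilities sum to less than $3/4$.

**Upper bound.** The hypothesis gives $g\le\sqrt p$, so $L\le p^2$. Apply Theorem 1(a). If $\eta>\sqrt{k/n}$, apply it instead with each site as its own group, which gives error $C(N^{-1/2}+k/n)$.

**Lower bound.** Let $P_0$ be the model with $\Sigma_j=I$, $\beta_j=0$ and $\sigma=1$. Changing only $\theta$, to $cN^{-1/2}$, gives $r^*\ge cN^{-1/2}$.

For the other two terms, let $\tau^2=c_1k/n$ with $c_1$ small. Partition the sites into teams of size $h$, and fix $a$ with $ha^2\le\tau^2$. We use two choices:

- The teams are the groups, and $a^2=\tau^2/g$.
- The teams are single sites, and $a=\min(\tau,\eta/2)$.

For each team, form $hs$ disjoint cells of nuisance coordinates, each of size $b=\lfloor(p-1)/(hs)\rfloor\ge p/(4hs)$. Give $s$ cells to each site. Independently for all sites, let $v_j$ have one entry $s^{-1/2}$ at a uniform position in each of its cells, and zeros elsewhere. Put $\xi=a\sum_{i\in\text{team}}v_i$ and
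$$
\Sigma_j=\begin{pmatrix}1&\xi^{\mathrm T}\\ \xi&I\end{pmatrix},\qquad \gamma_j=\tau v_j,\qquad \theta=-a\tau,\qquad \sigma^2=1-\tau^2+\theta^2 .
$$
Both choices lie in $\mathcal P$. Indeed, $\|\xi\|\le\tau$, and in the second choice $\|\Sigma_j-\Sigma_{j'}\|_F\le2a$.

At site $j$, the vectors $(x,y)$ and $z$ both have identity covariance. Their cross-covariance is
$$
D_j=\sum_{i\in\text{team}}v_i\,a_{ij}^{\mathrm T},\qquad a_{ij}=\big(a,\ \theta a+\tau\mathbf 1\{i=j\}\big)^{\mathrm T}.
$$
Summing $\|a_{ij}\|^2$ over either index within the team gives at most $5\tau^2\le1/2$.

Take an independent copy of the prior, marked by primes, and put $o_i=v_i^{\mathrm T}v_i'\in[0,1]$. The matrix $D_j^{\mathrm T}D_j'=\sum_io_ia_{ij}a_{ij}^{\mathrm T}$ is positive semidefinite with trace at most $1/2$.

For symmetric $E,E'$ of norm below one, the likelihood ratios of $N(0,I+E)$ and $N(0,I+E')$ have inner product $\det(I-EE')^{-1/2}$ under $N(0,I)$. Hence the mixture $P_1$ satisfies
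$$
1+\chi^2(P_1\|P_0)=\mathbb E\prod_{j=1}^m\det(I_2-D_j^{\mathrm T}D_j')^{-n}\le\mathbb E\exp\Big(10c_1k\sum_{i=1}^mo_i\Big).
$$
The variable $s\sum_io_i$ is binomial with parameters $ms$ and $1/b$. The right side is therefore at most
$$
\exp\{ms(p^{10c_1}-1)/b\}\le\exp\{4p^{-\zeta}(p^{10c_1}-1)\}.
$$
This is at most $5/4$, for all $p$, if $c_1$ is small in terms of $\zeta$. Thus $\mathrm{TV}(P_0,P_1)\le1/4$, and (7) gives $r^*\ge a\tau/2$. The two choices of $a$ give the last two terms of (1). ∎

## C Proofs of Theorem 3 and Corollary 2

The main step is the following bound.

**Proposition C.1.** *There is a constant $C_0$ with the following property. Suppose that $s\ge C\log N$, and that positive integers $b,J$ satisfy $b\ge C_0L$, $Jb<p$ and $N(C_0L/b)^J\le1$. Then*
$$
r^*\ge\frac{c\,s\,\rho^J}{\sqrt{nb}\;J\log^4(mJb)}.
$$

We first link $x$ to $y$ through a hidden chain whose sign determines the sign of $\theta$. We then show that this sign cannot be detected. Finally, we replace the dense nuisance vector of the chain by sparse ones.

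### C.1 The chain

Put $\omega^2=1/M$ and $\mu^2=(M-1/M)/4$, and let $\tau>0$ be small. Select $J$ disjoint cells of $b$ nuisance coordinates, denoted $z^{(1)},\dots,z^{(J)}$. The other nuisance coordinates are independent standard Gaussians with zero coefficients, and play no role.

Independently for each group, draw $v_1,\dots,v_J$ uniformly from $\{\pm b^{-1/2}\}^b$. For each observation, draw independent standard Gaussians $f_0,\dots,f_J$ and set
$$
x=\mu f_0+\omega\xi_0,\qquad z^{(l)}=\mu(f_{l-1}+f_l)v_l+\omega\xi_l,\qquad y=\pm\tau f_J+\varepsilon'. \tag{8}
$$
The $\xi_l$ and $\varepsilon'$ are independent standard Gaussian noise. The sign is the same in all groups. Let $Q_+$ and $Q_-$ denote the two laws of the full data.

Given the $v_l$, the covariance of $(x,v_1^{\mathrm T}z^{(1)},\dots,v_J^{\mathrm T}z^{(J)})$ is $T=\omega^2I+\mu^2HH^{\mathrm T}$. Here $H$ is lower bidiagonal with unit entries, indexed by $0,\dots,J$. Since $\|H\|\le2$, the spectrum of $T$ lies in $[1/M,M]$. All other directions in the cells are independent noise of variance $1/M$.

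Let $\alpha$ be $\tau\mu$ times the last column of $T^{-1}$. Then (8) is a Gaussian linear model with
$$
\theta=\pm\alpha_0^{\phantom T},\qquad \text{nuisance vector }\phi=\pm(\alpha_1v_1,\dots,\alpha_Jv_J).
$$
Its noise variance lies in $[1,1+\tau^2]$. Neither $\alpha$ nor that variance depends on the $v_l$ or on the sign. Also $\|\alpha\|\le C\tau$, so
$$
\|\phi\|_\infty\le C\tau/\sqrt b. \tag{9}
$$

The matrix $T$ is tridiagonal with off-diagonal entries $\mu^2$, so $|(T^{-1})_{0J}|=\mu^{2J}/\det T$. Its pivots are positive and satisfy
$$
d_0=\omega^2+\mu^2,\qquad d_l=\omega^2+2\mu^2-\mu^4/d_{l-1}.
$$
This recursion is increasing and has the fixed point $d_*=(M+1)^2/(4M)\ge d_0$. Hence $\det T\le d_*^{J+1}$. Since $\mu^2/d_*=\rho$,
$$
|\alpha_0|\ge c\,\tau\rho^J. \tag{10}
$$

### C.2 The sign is undetectable

**Lemma C.2.** *For a suitable $C_0$ and all $b\ge C_0L$,*
$$
\mathrm{TV}(Q_+,Q_-)\le CGJe^{-L/2}+2\tau\{N(C_0L/b)^J\}^{1/2}.
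$$

*Proof.* Stack the $L$ observations of a group, so that now $x,f_l\in\mathbb R^L$. Condition each $f_l$ to lie in the ball $\mathcal B$ of radius $2\sqrt L$. Over all groups, this changes each data law by at most $G(J+1)e^{-L/2}$ in total variation.

*Step 1: the posterior.* Let $A$ be the $L\times b$ data matrix of cell $l$ divided by $\omega$, with columns $A_i$, and put $\nu=\mu/\omega$. Averaging over $v_l$, the likelihood of this cell is proportional to $\exp\{-V_l(f_{l-1}+f_l)\}$, where
$$
V_l(h)=\frac{\nu^2}2\|h\|^2-\sum_{i=1}^b\log\cosh\Big(\frac{\nu A_i^{\mathrm T}h}{\sqrt b}\Big).
$$
Given the covariates, $f=(f_0,\dots,f_J)$ therefore has density on $\mathcal B^{J+1}$ proportional to
$$
\exp\Big\{-\frac12\sum_{l=0}^J\|f_l\|^2-\frac{\|x-\mu f_0\|^2}{2\omega^2}-\sum_{l=1}^JV_l(f_{l-1}+f_l)\Big\}. \tag{11}
$$

*Step 2: the links are weak.* With $t_i=\tanh^2(\nu A_i^{\mathrm T}h/\sqrt b)$,
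$$
\nabla^2V_l(h)=\nu^2\Big(I-\frac{AA^{\mathrm T}}b\Big)+\frac{\nu^2}b\sum_it_iA_iA_i^{\mathrm T}. \tag{12}
$$
The matrix $A$ is a standard Gaussian matrix plus a matrix of norm at most $4\nu\sqrt L$. Apply the Gaussian bounds, with a union bound over sets of $L$ columns. With probability at least $1-3e^{-L/2}$,
$$
\|I-AA^{\mathrm T}/b\|\le C\sqrt{L/b},\qquad \max_{|U|\le L}\|A_U\|^2\le CL\log(eb/L),
$$
where $A_U$ contains the columns in $U$.

On this event, $\|h\|\le4\sqrt L$ implies $\sum_it_i\le\nu^2\|A^{\mathrm T}h\|^2/b\le C'L$ for some $C'\ge1$. Since $0\le t_i\le1$, the vector $(t_i/C')$ is a convex combination of indicators of sets of size at most $L$. The second term of (12) thus has norm at most $C(L/b)\log(eb/L)\le C\sqrt{L/b}$.

Choose $C_0$ large. Outside an event of probability at most $3GJe^{-L/2}$, every cell in every group satisfies
$$
\sup_{\|h\|\le4\sqrt L}\|\nabla^2V_l(h)\|\le\kappa:=\tfrac18\sqrt{C_0L/b}\le\tfrac18. \tag{13}
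$$
Fix covariates for which (13) holds.

*Step 3: each link contracts.* Call a density $\tfrac12$-strongly log-concave if it equals $e^{-\|u\|^2/4}$ times a log-concave function. Marginals keep this property (Prékopa, 1973). Such a law $\Pi$ satisfies the logarithmic Sobolev and transportation inequalities (Bobkov and Ledoux, 2000). For $d\Pi'\propto e^{-\psi}d\Pi$, they state that
$$
W_2^2(\Pi',\Pi)\le4\,\mathrm{KL}(\Pi'\|\Pi)\le4\int\|\nabla\psi\|^2d\Pi'. \tag{14}
$$

Under (11), $f_0,\dots,f_J$ is a Markov chain whose transition kernels $\mathcal K_l$ do not involve $x$. Given $f_{l-1}=u$, the negative log-density of $(f_l,\dots,f_J)$ has Hessian at least $(1-4\kappa)I\succeq I/2$ on a convex set. So $\mathcal K_l(u,\cdot)$ is $\tfrac12$-strongly log-concave.

Replacing $u$ by $u'\in\mathcal B$ tilts this law by $\psi(\cdot)=V_l(u'+\cdot)-V_l(u+\cdot)$. By (13), $\|\nabla\psi\|\le\kappa\|u-u'\|$ on $\mathcal B$. Thus (14) gives
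$$
W_2\{\mathcal K_l(u,\cdot),\mathcal K_l(u',\cdot)\}\le2\kappa\|u-u'\|.
$$

*Step 4: conclusion.* Each $V_l$ is even, so $-f$ has the law (11) with $x$ replaced by $-x$. It is therefore a Markov chain with the same kernels. The two initial laws are within $4\sqrt L$ in $W_2$. Coupling the chains step by step gives
$$
W_2\{\mathrm{law}(f_J),\mathrm{law}(-f_J)\}\le4\sqrt L\,(2\kappa)^J .
$$
By joint convexity of KL, the divergence between the conditional laws of $\tau f_J+\varepsilon'$ and $-\tau f_J+\varepsilon'$ is at most $8\tau^2L(2\kappa)^{2J}$.

The covariates have the same law under both signs, and the groups are independent. Add the conditional divergences over the groups and apply Pinsker's inequality. Adding the probabilities of the exceptional events proves the lemma. ∎

### C.3 Sparse vectors can imitate the dense one

Let $U_a$ be the uniform law on $[-a,a]$, and let $\mathsf D_t$ be the point mass at $t$. For $\pi\in(0,1)$, put $\Gamma=(1-\pi)\mathsf D_0+\pi U_{2a}$.

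**Lemma C.3.** *Let $K\ge1$ be an integer and $|t|\le a\pi/(6K^4)$. There is a law $\Gamma_t$ on $[-3a,3a]$ with mass $1-\pi$ at zero and the same first $K$ moments as $\Gamma*\mathsf D_t$. Moreover, suppose that a vector $Z$ satisfies $3a\|Z\|\le\sigma/2$. Then the laws of $\gamma Z+N(0,\sigma^2I)$ under $\gamma\sim\Gamma_t$ and under $\gamma\sim\Gamma*\mathsf D_t$ are within $2^{-K}$ in total variation.*

*Proof.* With $\mathsf P_l$ the Legendre polynomials, define
$$
h_t(u)=\sum_{l=1}^K(2l+1)\{\mathsf P_l(t/a)-\mathsf P_l(0)\}\,\mathsf P_l(u/a).
$$
By orthogonality, $\int Qh_t\,dU_a=Q(t)-Q(0)$ for every polynomial $Q$ of degree at most $K$. On $[-1,1]$ we have $|\mathsf P_l|\le1$ and $|\mathsf P_l'|\le l(l+1)/2$. Hence $|h_t|\le3K^4|t|/a\le\pi/2$ on $[-a,a]$. Set
$$
\Gamma_t=(1-\pi)\mathsf D_0+\pi\,U_{2a}*\mathsf D_t+(1-\pi)h_tU_a .
$$
This measure is nonnegative because $U_{2a}*\mathsf D_t\ge U_a/2$. It has total mass one, and the stated atom and moments.

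The second claim reduces to two mixtures of $N(u,1)$ over $|u|\le1/2$ whose first $K$ mixing moments agree. Expand the Gaussian density $\varphi(\cdot-u)$ to order $K$ in $u$. The polynomial terms cancel. Since $\|\varphi^{(K+1)}\|_1\le\sqrt{(K+1)!}$, each remainder has $L^1$ norm at most $2^{-K-1}$. ∎

**Proof of Proposition C.1.** Set
$$
q=Jb,\quad \pi=\frac s{2q},\quad a=\frac1{12\sqrt{Mn}},\quad K=\lceil\log_2(100mq)\rceil,\quad \tau=\frac{c_2s}{\sqrt{nb}\,JK^4}.
$$
Then $\tau\le c_2$. For small $c_2$, (9) gives $\|\phi\|_\infty\le a\pi/(6K^4)$.

Define two priors, one for each sign. Take the covariance matrices, $\theta$ and $\sigma$ from Section C.1. Given its group's $\phi$, each site draws its $q$ nuisance coefficients independently from the laws $\Gamma_{\phi_i}$.

The number of nonzero coefficients at a site is binomial with mean $s/2$. All sites are thus $s$-sparse with probability at least $1-me^{-s/6}\ge0.99$. In that case $\|\beta_j\|\le C\tau+3a\sqrt s\le M$. Sites in one group have identical covariance matrices, so the parameters belong to $\mathcal P$ for every $\eta$.

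Now replace the laws $\Gamma_{\phi_i}$ by $\Gamma*\mathsf D_{\phi_i}$, one site and one coordinate at a time. At each step, condition on the covariates, the $v_l$ and the other coefficients. With probability at least $1-mqe^{-n/2}$, all local covariate columns in the cells have norm at most $2\sqrt{Mn}$. Since $\sigma\ge1$, Lemma C.3 applies on this event. For either sign, the data law changes in total by at most $mq(2^{-K}+e^{-n/2})$.

After the replacement, site $j$ has nuisance vector $\phi+\gamma_j'$. The entries of $\gamma_j'$ are drawn from $\Gamma$, independently of everything else. These data arise from $Q_\pm$ by adding $z_i^{\mathrm T}\gamma'_{j(i)}$ to each $y_i$. This operation does not depend on the sign, so it cannot increase total variation.

By Lemma C.2, the data laws of our two priors are therefore within
$$
2mq(2^{-K}+e^{-n/2})+CGJe^{-L/2}+2c_2 .
$$
We have $J\le q<p\le e^{c_0n}$ and $G\le m\le e^{n/C}$, so this is at most $1/4$. The proposition follows from (7) and (10). ∎

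**Proof of Theorem 3.** Let
$$
t=\min\{\sqrt{\log N},\tfrac12\log(p/L)\},\qquad b=\lceil C_0Le^t\rceil,\qquad J=\lceil(\log N)/t\rceil .
$$
Then $N(C_0L/b)^J\le1$. Since $t\ge1$, we have $Jb\le4C_0\sqrt{pL}\,\log N$, which is less than $p$ by hypothesis. Also $\log(mJb)\le C\log N$. Proposition C.1 gives
$$
r^*\ge\frac{c\,s}{\sqrt{nL}}\cdot\frac{e^{-t/2}\rho^J}{\log^5N}.
$$
As $J\le1+\sqrt{\log N}+2\log N/\log(p/L)$, the theorem follows. ∎

**Proof of Corollary 2.** Theorem 1 gives both upper bounds, because $\log p=n^{o(1)}$. The bound $r^*\ge cN^{-1/2}$ from Section B holds for all $p$. If $p\ge L^{1+\zeta}$, Theorem 3 applies for large $n$, and $\log N/\log(p/L)$ is bounded. Its exponential factor is then $n^{-o(1)}$. ∎

## D Proof of Theorem 4

Put $J_*=\log N/\log(p/L)$. By hypothesis, $\log p=o(J_*)$.

**Lower bound.** Take $b=\lfloor p/(4\log N)\rfloor$ and $J=\lceil\log N/\log\{b/(C_0L)\}\rceil$. Since $\log\log N=o\{\log(p/L)\}$, we have $J\sim J_*$. The conditions of Proposition C.1 hold for large $n$. It gives
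$$
\log(1/r^*)\le J\log(1/\rho)+O(\log p)=\{1+o(1)\}J_*\log(1/\rho).
$$

**Upper bound.** Fix an integer $J$ with $1\le J\le\log N$, and note that $\log N\le n$. Let $t_1,\dots,t_J$ be the zeros of the Chebyshev polynomial of degree $J$, mapped affinely to $[1/M,M]$. The classical Chebyshev bound is
$$
\max_{1/M\le t\le M}\Big|\prod_{l=1}^J(1-t/t_l)\Big|\le2\rho^J .
$$

In each group, form $J$ disjoint batches, each with $\lfloor n/J\rfloor$ observations from every site. A batch has size $B\ge L/(2J)$. Starting from $\beta^{(0)}=0$, iterate
$$
\beta^{(l)}=\beta^{(l-1)}+\frac1{t_lB}\sum_{i\in\text{batch }l}X_i\,(y_i-X_i^{\mathrm T}\beta^{(l-1)}).
$$

Let $\Sigma$ be the group's covariance matrix. Let $\bar\beta$ be its average coefficient vector, whose first entry is $\theta$, and put $d_l=\beta^{(l)}-\bar\beta$. Given the earlier batches, $d_l$ has mean $(I-\Sigma/t_l)d_{l-1}$. Hence $\|\mathbb Ed_J\|\le2M\rho^J$.

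By Gaussian fourth moments, the trace of the conditional covariance of $d_l$ is at most $C(p/B)(1+\|d_{l-1}\|^2)$. Thus
$$
1+\mathbb E\|d_l\|^2\le(C_1Jp/L)\,(1+\mathbb E\|d_{l-1}\|^2)
$$
for a constant $C_1$. Averaging the first entry of $\beta^{(J)}$ over the $G$ independent groups gives mean squared error at most
$$
4M^2\rho^{2J}+C\,G^{-1}(C_1Jp/L)^J .
$$

Choose $J=\lfloor\log G/\log(C_1\rho^{-2}p\log N/L)\rfloor$. Then the mean squared error is at most $C\rho^{2J}$, so $r^*\le C\rho^J$. Since $\log L\le\log p=o(\log N)$, we have $\log G\sim\log N$, and hence $J\sim J_*$. This matches the lower bound. ∎
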